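\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}\newcommand{\Oe}{\Omega_\eps}
\newcommand{\K}{\mathfrak K}\newcommand{\N}{\mathfrak N}
\newcommand{\mm}{\mathfrak m}\newcommand{\pp}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}\newcommand{\dec}{\vartheta}
\newcommand{\Ob}{\mathcal O}\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}\newcommand{\V}{\mathcal V}
\newcommand{\Sb}{\mathcal S}\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathsf F}\newcommand{\M}{\mathsf M}
\newcommand{\G}{\mathsf G}\newcommand{\LL}{\mathsf L}
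\newcommand{\ee}{\boldsymbol e}\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Fractional models of nonlinear acoustics as singular limits of the
Navier--Stokes equations: Derivation and characterization of the kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The memory terms in fractional models of nonlinear acoustics are usually postulated through a constitutive law. We derive them from a model without memory: the three-dimensional barotropic Navier--Stokes equations in a dilute periodic array of small rigid obstacles. As the Mach number vanishes, every finite-energy weak solution with acoustic initial data follows a nonlocal amplitude equation determined by the oscillatory drag of one obstacle. The error bound is quantitative and uniform in time, and the rescaled data need not be small. For isotropic obstacles, this justifies a nonlocal Westervelt equation on the time scale on which nonlinearity and attenuation act. For balls, that equation contains a derivative of order $3/2$. We then determine all attenuation laws that such media can approximate. A kernel in the nonlocal Westervelt equation is attainable if and only if it is completely monotone. In particular, every power law with exponent in $(0,2)$ is attainable, as are the laws of the Moore--Gibson--Thompson equation and of exactly two of its four fractional variants.
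\end{abstract}

\section{Introduction}\label{sec:intro}
Sound in heterogeneous media is often attenuated at a rate close to a non-integer power of the frequency \cite{Holm}. Waves of finite amplitude in such media are modeled by equations with memory. The one studied here is
\begin{equation}\label{W}
\psi_{tt}-\Delta\psi-\eps\,\K*\Delta\psi_t+\eps d\,\psi_t+\eps\,\N*\psi_{tt}=\eps\beta(\psi_t^2)_t ,
\end{equation}
where $\psi$ is the velocity potential, $\eps$ the Mach number, $\beta$ the coefficient of nonlinearity, $d\ge0$, and $*$ is convolution in time over $[0,t]$. The term with $\N$ covers fractional damping of Szabo's type \cite{Szabo}. For $d=0$ and $\N=0$, equation \eqref{W} is the nonlocal Westervelt equation of Kaltenbacher, Meliani and Nikoli\'c \cite{KMN}. For suitable $\K$, its linear part has the dispersion relation of the generalized fractional Moore--Gibson--Thompson (MGT) equation
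\begin{equation}\label{MGT}
\tau^a(\K_1*\psi_{tt})_t+\psi_{tt}-\tau^a\K_1*\Delta\psi_t-\Delta\psi-\eps\,\K_2*\Delta\psi_{tt}=0,
\end{equation}
which Meliani \cite{Meliani} analyzed with a Radon measure as the leading kernel.

Much is known about these equations once the kernels are given. Well-posedness and singular limits are treated in \cite{KN,KN2,KMN,Meliani}, and global existence for a related model in \cite{MSH}; see also the survey \cite{Ksurvey}. The kernels themselves are put in by hand. One assumes a fractional stress--strain relation or a fractional heat flux law, such as those of Compte and Metzler \cite{CM}, and then carries out a formal weakly nonlinear expansion \cite{PH,KN,Meliani}. This leaves two questions. Does \eqref{W} follow from classical fluid mechanics, with no memory assumed? If so, which of the proposed kernels can occur?

We answer both questions for a viscous compressible fluid containing a dilute array of fixed rigid obstacles whose size is the viscous penetration depth of the sound wave. Theorem~\ref{thm:NS} describes every finite-energy weak solution with acoustic data, for all times, up to an error of order $\eps^{1/3}$ in relative energy. For isotropic obstacles it yields \eqref{W} on time intervals of length $T/\eps$, over which both the nonlinearity and the memory have an effect of order one (Corollary~\ref{cor:ball}). Theorem~\ref{thm:char} characterizes the attenuation laws obtained by varying the obstacle. By Theorem~\ref{thm:all}, every equation \eqref{W} with completely monotone kernels is a limit of Navier--Stokes flows past clusters of balls. Corollary~\ref{cor:iff} shows that complete monotonicity is also necessary, which separates the five models covered in \cite{Meliani} as displayed in Table~\ref{tab}. Finally, a power law needs no fine tuning: a Cantor dust of dimension $D$ gives the exponent $(D-1)/2$ (Proposition~\ref{prop:dust}).

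The linear attenuation caused by small spheres was computed formally by Sewell \cite{Sewell} and Urick \cite{Urick}. That homogenization creates memory is known for linear limit equations in porous media \cite{SP,Allaire92,Masmoudi02} and for fluids with small elastic particles \cite{CDHM}. Linear fractional wave equations also describe wave fronts in randomly layered media \cite{GS}. In the nonlinear setting, the local models of acoustics have been compared with the Navier--Stokes system in \cite{DRP}. Our obstacles have the critical size of Allaire \cite{Allaire90}, and the low Mach number limits obtained at this size in \cite{BO,BLMO} identify the incompressible part of the flow, which obeys Brinkman's law. We are not aware of an earlier rigorous derivation of a fractional equation of nonlinear acoustics from a local model, or of a characterization of the resulting kernels.

Several ingredients of the proofs are borrowed. We use the relative energy inequality of \cite{FJN} together with correctors, as H\"ofer, Ne\v casov\'a and Oschmann \cite{HNO} do for Darcy's law. Fast oscillations are handled by Schochet's method \cite{Schochet}, and the reduction of acoustic resonances to Burgers equations is found in \cite{Masmoudi01,Danchin}. Damping of sound by viscous boundary layers in a low Mach number limit was established in \cite{DGLM}. The role of complete monotonicity in dynamic permeability and in attenuation is known \cite{AT,SH,NH}, and the idea of building a closure from elementary blocks follows \cite{CES}. The main new steps are the construction of plane waves that satisfy the no-slip condition and stay accurate for $1/\eps$ periods, and the density result of Lemma~\ref{lem:dense}.

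Section~\ref{sec:model} introduces the fluid model and the attenuation laws. Section~\ref{sec:prelim} collects estimates for the flow past one obstacle and for the perforated domain. In Section~\ref{sec:west} we solve \eqref{W} on intervals of length $T/\eps$ and find its asymptotics. The limit of the Navier--Stokes equations is taken in Section~\ref{sec:limit}, and the attainable laws are determined in Section~\ref{sec:char}.

\section{Acoustic modeling in a fluid with small rigid obstacles}\label{sec:model}
An \emph{obstacle} $\Ob\subset\R^3$ is the closure of a nonempty bounded open set with smooth boundary, such that $\R^3\setminus\Ob$ is connected. It may have several components. A \emph{medium} consists of an obstacle, a concentration $\lambda>0$, a shear viscosity $\mu>0$ and a longitudinal viscosity $\nu\ge4\mu/3$. On $\T^3=(\R/2\pi\Z)^3$ we set
\[
\Oe=\T^3\setminus\bigcup_{z\in h\Z^3}(z+\ell\Ob),\qquad \ell=\sqrt{\eps\mu},\qquad (\ell/h)^3=\lambda\eps .
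\]
Throughout, $\eps\searrow0$ along the values for which $2\pi/h$ is an integer. With $R=h/\ell$, we have
\begin{equation}\label{scales}
h\simeq R^{-1/2}\simeq\eps^{1/6},\qquad \ell\simeq R^{-3/2}\simeq\eps^{1/2},\qquad R^{-3}=\lambda\eps,\qquad h^3/\ell=\mu/\lambda .
\end{equation}
The fluid has density $\varrho$, velocity $\eps u$ and pressure $P(\varrho)=\varrho^\gamma/\gamma$ with $\gamma>3/2$. We put $\beta=(\gamma+1)/2$. As usual in weakly nonlinear acoustics, the physical viscosities are of the order of the Mach number. The governing equations are
\begin{equation}\label{NS}
\begin{aligned}
\varrho_t+\eps\dv(\varrho u)&=0,\\
(\varrho u)_t+\eps\dv(\varrho u\otimes u)+\eps^{-1}\nabla P(\varrho)&=\eps Lu,\qquad u|_{\partial\Oe}=0,
\end{aligned}
\end{equation}
where $Lu=\mu\Delta u+(\nu-\mu)\nabla\dv u$. The associated bilinear form is
\[
\D(v,w)=\int_{\Oe}\big(\mu\nabla v:\nabla w+(\nu-\mu)\dv v\dv w\big)\dd x .
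\]

We measure the distance from $(\varrho,u)$ to an acoustic field with pressure $p$ and velocity $v$ by the relative energy
\[
\E(\varrho,u\,|\,p,v)=\int_{\Oe}\Big(\frac12\varrho|u-v|^2+\frac{H(\varrho\,|\,1+\eps p)}{\eps^2}\Big)\dd x,\quad
H(\varrho\,|\,r)=\frac{P(\varrho)-P(r)-P'(r)(\varrho-r)}{\gamma-1}.
\]
Let $\Sb=\{|\varrho-1|>1/2\}$. If $\eps|p|\le1/4$, strict convexity of $P$ gives
\begin{equation}\label{equiv}
\E(\varrho,u\,|\,p,v)\simeq\int_{\Oe}\varrho|u-v|^2+\int_{\Oe\setminus\Sb}\Big|\frac{\varrho-1}\eps-p\Big|^2+\frac1{\eps^2}\int_\Sb(1+\varrho^\gamma).
\end{equation}
Hence, if $p,v,p',v'$ are all bounded by $1/(4\eps)$, then
\begin{equation}\label{triangle}
\E(\varrho,u\,|\,p',v')\le C_\gamma\big(\E(\varrho,u\,|\,p,v)+\|(p-p',v-v')\|_{L^2(\Oe)}^2\big).
\end{equation}

A \emph{finite-energy weak solution} is a distributional solution of \eqref{NS} on $[0,\infty)$ with $\varrho\ge0$ and $u\in L^2(0,\infty;H_0^1(\Oe))$, such that $(\varrho,\varrho u)$ is weakly continuous in $L^\gamma\times L^{2\gamma/(\gamma+1)}$ with initial value $(\varrho_0,\varrho_0u_0)$, and
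\begin{equation}\label{energy}
\E(\varrho,u\,|\,0,0)(t)+\eps\int_0^t\D(u,u)\le\E(\varrho_0,u_0\,|\,0,0)\qquad\text{for a.e. }t>0.
\end{equation}
Such solutions exist for all data of finite energy \cite{Lions,FNP}; see \cite[Section 2]{HNO} for the perforated torus.

We now turn to the macroscopic models. A kernel is called \emph{completely monotone} if
\begin{equation}\label{CMdef}
\K=k_0\delta_0+\int_{(0,\infty)}\e^{-\sigma t}\mm(\mathrm d\sigma),\qquad k_0\ge0,\quad\mm\ge0,\quad\int\frac{\mm(\mathrm d\sigma)}{1+\sigma}<\infty .
\end{equation}
Examples are $\delta_0$ and the kernels $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ for $0<\alpha<1$. Writing $\hat\K$ for the Laplace transform, we define the \emph{law} of \eqref{W} as
\begin{equation}\label{law}
\Lambda(s)=-s^2\hat\K(s)+d+s\hat\N(s).
\end{equation}
To leading order, a linear wave of frequency $\omega$ decays at the rate $\frac\eps2\re\Lambda(\ii\omega)$. Dividing the symbol of \eqref{MGT} by $1+\tau^as\hat\K_1$ gives the symbol of the linear part of \eqref{W} with $d=0$, $\N=0$ and
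\[
\hat\K(s)=\frac{s\hat\K_2(s)}{1+\tau^as\hat\K_1(s)} .
\]
Table~\ref{tab} lists the result for the five flux laws in \cite{Meliani}. In this correspondence the relaxation operator also acts on the quadratic term, as in \cite{KMN}. The Jordan--MGT equations of \cite{KN} omit that contribution.

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|c|c|c|}\hline
Flux law&Wave model&$\K_1$&$\K_2$&$\hat\K(s)$&Range of $\alpha$&Attainable\\\hline\hline
Maxwell--Cattaneo&MGT&$\delta_0$&$1$&$1/(1+\tau s)$&--&yes\\
GFE I&fMGT I&$g_{1-\alpha}$&$g_\alpha$&$s^{1-\alpha}/(1+\tau^\alpha s^\alpha)$&$(1/2,1)$&no\\
GFE II&fMGT II&$g_{1-\alpha}$&$g_{2-\alpha}$&$s^{\alpha-1}/(1+\tau^\alpha s^\alpha)$&$(0,1)$&yes\\
GFE III&fMGT III&$\delta_0$&$g_\alpha$&$s^{1-\alpha}/(1+\tau s)$&$(0,1)$&no\\
GFE&fMGT&$g_{1-\alpha}$&$1$&$1/(1+\tau^\alpha s^\alpha)$&$(0,1)$&yes\\\hline
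\end{tabular}
\caption{The models of MGT type, and whether their laws are limits of laws of arrays of obstacles (Corollary~\ref{cor:iff}).}\label{tab}
\end{table}

\section{Notation and preliminary results}\label{sec:prelim}
The constants hidden in $\lesssim$, $\simeq$ and $O(\cdot)$ do not depend on $\eps$ or $t$. They may depend on $\gamma$, the medium, the kernels and the smooth data. We write $\|\cdot\|_q$ for the norm of $L^q(\Oe)$, and $\|\cdot\|_{H^{-1}}$ for the norm dual to $\|\nabla\cdot\|_2$ on $H^1_0(\Oe)$. Functions in $H_0^1(\Oe)$ are extended by zero. The rescaled cell is $Y=(\R/R\Z)^3\setminus\Ob$. For $F$ defined on $Y$ we set
\[
F^\ell(x)=F(x/\ell),\qquad\tn F=\|F\|_{H^1(Y)}+\|F\|_{W^{1,\infty}(Y)} .
\]

Let $\C_*=\C\setminus(-\infty,0]$. A \emph{complete Bernstein function} is a function $\Phi(s)=d+s\hat\N(s)$ with $d\ge0$ and $\N$ completely monotone, that is,
\begin{equation}\label{CBF}
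\Phi(s)=d+k_0s+\int_{(0,\infty)}\frac s{s+\sigma}\,\mm(\mathrm d\sigma).
\end{equation}
These are exactly the holomorphic functions on $\C_*$ that are nonnegative on $(0,\infty)$ and satisfy $\im s\,\im\Phi(s)\ge0$; see \cite[Theorem 6.2]{SSV}.

Let $\V$ be the space of divergence-free fields in $H^1(\R^3;\C^3)$, and $\V_0$ the subspace of fields vanishing on $\Ob$. For $s\in\C_*$ put
\[
(w,w')_s=\int_{\R^3}\big(\nabla w:\nabla\overline{w'}+s\,w\cdot\overline{w'}\big)\dd y,
\]
and for $s>0$ denote the corresponding norm by $[\,\cdot\,]_s$. Fix $\chi_0\in C_c^\infty(\R^3)$ equal to $1$ near $\Ob$, and define a matrix field by $\Xi\ee=\frac12\curl(\chi_0\,\ee\times y)$. Its columns are divergence free, and $\Xi=I$ near $\Ob$. By the Lax--Milgram lemma, for every $\ee\in\R^3$ there is a unique $W=W_{\ee}\in\Xi\ee+\V_0$ with $(W,w)_s=0$ for all $w\in\V_0$. We define the matrices $\M(s)$ and $\F(s)=\F_\Ob(s)$ by
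\[
\ee'\cdot\M(s)\ee=(W_{\ee},\Xi\ee')_s,\qquad\F(s)=\M(s)-s|\Ob|I .
\]
Then $\F$ is the classical drag on an oscillating body. For the unit ball, Stokes' formula \cite[\S24]{LL} reads
\begin{equation}\label{stokes}
\F(s)=6\pi\big(1+\sqrt s+s/9\big)I .
\end{equation}
We also use the fundamental solutions
\begin{equation}\label{fund}
G_s(y)=\frac{\e^{-\sqrt s|y|}}{4\pi|y|},\qquad\G_s=G_sI+s^{-1}\nabla^2(G_0-G_s).
\end{equation}
Convolution with these kernels is spatial. Convolution with $\G_s$ is the operator $(s-\Delta)^{-1}\mathbb P$, where $\mathbb P$ is the Leray projection.

\begin{lemma}[Flow past one obstacle]\label{lem:ext}
Let $|\ee|=1$ and $s\in\C_*$.
\begin{itemize}
\item[(i)] The matrix $\F(s)$ is symmetric, and $\ee\cdot\F(\cdot)\ee$ is a complete Bernstein function. Moreover, $\ee\cdot\M(s)\ee=(W,W)_s$. For $s>0$, this is the minimum of $[w]_s^2$ over $w\in\V$ with $w=\ee$ on $\Ob$.
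\item[(ii)] For large $R$, there are $\tilde W\in\V$ and a scalar function $\tilde q$, supported in $B_{R/2}$, such that $\tilde W=\ee$ on $\Ob$ and the field $J=(s-\Delta)\tilde W+\nabla\tilde q$ on $Y$ satisfies
\begin{gather*}
\int_Y\tilde W=-|\Ob|\ee,\qquad\int_YJ=-\M(s)\ee,\\
\tn{\tilde W}+\tn{\tilde q}+\|\tilde W\|_{L^{6/5}(Y)}+\|\nabla\tilde W\|_{L^1(Y)}+R^{-1}\|\tilde q\|_{L^1(Y)}+R^{3/2}\|J\|_{L^2(Y)}\le C(s).
\end{gather*}
For $s\in\ii\R$ with $|s|\ge1$, the constant $C(s)$ grows at most polynomially in $|s|$. Furthermore, $\tilde W\to W$ in $H^1(\R^3)$ as $R\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the definition of $\M$ we may replace $\Xi\ee'$ by $\overline{W_{\ee'}}$ or by $W_{\ee'}$. The first choice proves symmetry. The second gives $\ee\cdot\M\ee=(W,W)_s$, and so
\[
\ee\cdot\F(s)\ee=\int_{\R^3\setminus\Ob}\big(|\nabla W|^2+s|W|^2\big)\dd y .
\]
Since $W$, and hence $\F$, is holomorphic in $s$, the criterion following \eqref{CBF} applies. The minimum property is the orthogonality of $W$ to $\V_0$.

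(ii) Outside $\Ob$ there is a pressure $q$ with $W-\Delta W+\nabla q=(1-s)W$. For this Stokes system in a smooth exterior domain, the norm of $(W,\nabla q)$ in $H^{m+2}\times H^m$ is controlled by the boundary values and the $H^m$ norm of the right-hand side. In addition, $q$ can be normalized so that $\|q\|_{L^6}\lesssim\|\nabla q\|_{L^2}$; see \cite[Chapters II and V]{Galdi}. By iteration, all these norms are bounded by a constant $C(s)$ of the stated kind.

Extend $q$ by zero to $\Ob$. The distribution $\varphi=(s-\Delta)W+\nabla q$ on $\R^3$ is supported in $\Ob$, and its $H^{-1}(\R^3)$ norm is at most $C(s)$. Testing it with $\Xi\ee'$ shows that its integral is $\M(s)\ee$. Since $\Delta q=\dv\varphi$, Liouville's theorem gives
\[
q=-\dv(G_0*\varphi),\qquad W=\curl\Psi,\qquad\Psi=s^{-1}\curl\big((G_0-G_s)*\varphi\big).
\]
Thus $|\nabla^m\Psi|+|\nabla^mq|\le C(s)|y|^{-2-m}$ for $m\le3$ outside a fixed ball.

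Take $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$, and set $\tilde W=\curl(\chi(\cdot/R)\Psi)$ and $\tilde q=\chi(\cdot/R)q$. Then $J$ is supported in $\{R/4\le|y|\le R/2\}$ and bounded by $C(s)R^{-3}$. The norm bounds and the convergence follow from the decay estimates. Finally, $\int_{\R^3}\tilde W=0$, and $(s-\Delta)\tilde W+\nabla\tilde q=\varphi+J$ on $\R^3$. Integrating the last equation completes the proof of the two identities.
\end{proof}

\begin{lemma}[Divergence equation in the cell]\label{lem:div}
Let $F\in W^{1,\infty}(Y)$ with $\int_YF=0$. There is a Lipschitz field $Z$ on $Y$ with $\dv Z=F$ and $Z|_{\partial\Ob}=0$ such that, uniformly for large $R$,
\[
\|\nabla Z\|_{L^2(Y)}+\|Z\|_{W^{1,\infty}(Y)}+\Big|\int_YZ\Big|\lesssim\tn F,\qquad
\|Z\|_{L^2(Y)}\lesssim\tn F+\|F\|_{L^{6/5}(Y)}\lesssim R\,\tn F .
\]
\end{lemma}

\begin{proof}
Extend $F$ to $\Ob$ with comparable Lipschitz norm and with $\int_\Ob F=0$. Let $Z'=\nabla\Delta^{-1}F$ on $(\R/R\Z)^3$. The Calder\'on--Zygmund and Sobolev inequalities are invariant under dilation, so
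\[
\|\nabla Z'\|_{L^2}+\|\nabla Z'\|_{W^{1,4}}+\|Z'\|_{L^6}\lesssim\tn F,\qquad\|Z'\|_{L^2}\lesssim\|F\|_{L^{6/5}},\qquad\int Z'=0 .
\]
In particular, $Z'$ is bounded in $W^{2,4}\subset W^{1,\infty}$ on every ball of fixed radius.

Fix an open ball $B\supset\Ob$. The set $B\setminus\Ob$ is connected, and $Z'$ has zero total flux through $\partial\Ob$. Hence the homogeneous Stokes system in $B\setminus\Ob$ has a solution $Z''$ equal to $Z'$ on $\partial\Ob$ and to $0$ on $\partial B$, with $\|Z''\|_{W^{2,4}}\lesssim\|Z'\|_{W^{2,4}(B)}$ \cite[Theorem IV.6.1]{Galdi}. Extend $Z''$ by zero and take $Z=Z'-Z''$. The last inequality of the lemma is H\"older's inequality.
\end{proof}

\begin{lemma}[Averaging in the perforated domain]\label{lem:avg}
For $w\in H_0^1(\Oe)$, we have $\|w\|_6\lesssim\|\nabla w\|_2$. For $F\in L^2(Y)$ and $k\in\Z^3\setminus\{0\}$,
\[
\|F^\ell\|_2\simeq\eps^{1/2}\|F\|_{L^2(Y)},\qquad
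\Big\|\e^{\ii k\cdot x}\Big(F^\ell-\lambda\eps\int_YF\Big)\Big\|_{H^{-1}}\lesssim|k|\,h\,\eps^{1/2}\|F\|_{L^2(Y)} .
\]
\end{lemma}

\begin{proof}
Let $Q$ be a cube of side $h$ centered at a lattice point, and $w_Q$ the mean of $w$ over $Q$. Since $w$ vanishes on the obstacle in $Q$,
\[
|w_Q|\,|\ell\Ob|^{1/6}\le\|w-w_Q\|_{L^6(Q)}\lesssim\|\nabla w\|_{L^2(Q)} .
\]
As $h^3\simeq\ell$, it follows that $\|w\|_{L^2(Q)}\lesssim\|\nabla w\|_{L^2(Q)}$. Summation and Sobolev's inequality on $\T^3$ give the first claim. The second is a change of variables. For the third, extend $F$ by zero. Then $F^\ell-\lambda\eps\int_YF$ has mean zero on every $Q$, and we apply Poincar\'e's inequality to $\e^{\ii k\cdot x}w$ on each cube.
\end{proof}

\section{$\eps$-uniform analysis of the nonlocal Westervelt equation}\label{sec:west}
From now on, the data $(\psi,\psi_t)|_{t=0}=(\psi_0,\psi_1)$ are real smooth functions on $\T^3$ with mean zero. They may be of any size. In this section, constants may also depend on a fixed number $T>0$.

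\subsection{Assumptions on the memory kernels}
We assume that $\K$ and $\N$ are completely monotone and that $d\ge0$. Both kernels tend to zero at infinity, so their total variation norms satisfy
\[
\eta_\eps:=\eps\big(1+\|\K\|_{\mathcal M[0,T/\eps]}+\|\N\|_{\mathcal M[0,T/\eps]}\big)\to0\qquad\text{as }\eps\searrow0 .
\]
We record four consequences of \eqref{CMdef}, valid for either kernel when $\eps\le1$ and $t\le T/\eps$.

For a real function $y$, put $y_\sigma=\e^{-\sigma\cdot}*y$, so that $y=y_\sigma'+\sigma y_\sigma$. Then
\begin{equation}\label{K1}
I[y](t):=\int_0^t(\K*y)\,y=k_0\int_0^ty^2+\int\Big(\frac12y_\sigma(t)^2+\sigma\int_0^ty_\sigma^2\Big)\mm(\mathrm d\sigma)\ge0 .
\end{equation}
The Cauchy--Schwarz inequality gives $|\K*y|^2\le\hat\K(\eps)\big(k_0y^2+\int(\sigma+\eps)y_\sigma^2\dd\mm\big)$. Since $\eps\hat\K(\eps)\le\hat\K(1)$, it follows that
\begin{equation}\label{K2}
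\eps\int_0^t|\K*y|^2\le\hat\K(1)(1+2T)\sup_{[0,t]}I[y].
\end{equation}
Next, for $j(t)=\e^{-\sigma t}$, an integration by parts (cf.\ \cite{Alikhanov}) shows that
\[
2y\,(j*y')-j*(y^2)'=j(t)\big(y(t)-y(0)\big)^2-\int_0^tj'(t-t')\big(y(t)-y(t')\big)^2\dd t'\ge0 .
\]
Integrating in $t$ and $\sigma$, and adding the contribution of $\delta_0$, we obtain
\begin{equation}\label{K3}
\int_0^t(\K*y')\,y\ge-\frac12\|\K\|_{\mathcal M[0,t]}\,y(0)^2 .
\end{equation}
Lastly, let $a\in C^1[0,T]$ and $|\omega|\ge1$. Another integration by parts gives
\begin{equation}\label{K4}
\K*\big(a(\eps\cdot)\e^{-\ii\omega\cdot}\big)=\e^{-\ii\omega t}\Big(\hat\K(-\ii\omega)a(\eps t)-j_\omega(t)a(0)-\eps\,j_\omega*\dot a(\eps\cdot)\Big),
\end{equation}
where $j_\omega(t)=\int(\sigma-\ii\omega)^{-1}\e^{-(\sigma-\ii\omega)t}\mm(\mathrm d\sigma)$. Uniformly in $\omega$, we have $|j_\omega|\lesssim1$ and $\eps\|j_\omega\|_{L^1(0,T/\eps)}\le\eta_\eps$.

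\subsection{The amplitude equation}
Plane sound waves are indexed by
\[
\I=\{\kappa=(k,\omega):\ k\in\Z^3\setminus\{0\},\ \omega=\pm|k|\}.
\]
We write $\ee_\kappa=k/\omega$ for $\kappa\in\I$, and $\phi_\xi=k\cdot x-\omega t$ for any $\xi=(k,\omega)$. Let $\kappa',\kappa''\in\I$ and $(k,\omega)=\kappa'+\kappa''$. Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(R1)] The number $\omega^2-|k|^2=2\omega'\omega''(1-\ee_{\kappa'}\cdot\ee_{\kappa''})$ vanishes exactly when $\ee_{\kappa'}=\ee_{\kappa''}$. The modes with a given direction form a \emph{ray} $\{n\kappa_0:n\in\Z\setminus\{0\}\}$.
\item[(R2)] Each of $\omega$ and $\omega\pm|k|$ is either zero or at least $(2|k'|+2|k''|)^{-7}$ in modulus. Indeed, it is an algebraic integer of degree at most $8$ whose conjugates are bounded by $2|k'|+2|k''|$.
\end{itemize}
Consider numbers $\Lambda_\kappa$ with
\begin{equation}\label{adm}
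\Lambda_{-\kappa}=\overline{\Lambda_\kappa},\qquad\re\Lambda_\kappa\ge0,\qquad|\Lambda_\kappa|\lesssim|k|^2 .
\end{equation}
The amplitude equation, posed in the slow time $\theta=\eps t$, is
\begin{equation}\label{amp}
2\dot A_\kappa+\Lambda_\kappa A_\kappa+\ii\beta\omega\sum_{\kappa'+\kappa''=\kappa}A_{\kappa'}A_{\kappa''}=0,\qquad
A_\kappa(0)=\tfrac12\big(\psi_{1,k}-\ii\omega\psi_{0,k}\big),
\end{equation}
where $\psi_{0,k},\psi_{1,k}$ are Fourier coefficients and $A_{-\kappa}=\overline{A_\kappa}$. By (R1), this is one nonlocal Burgers equation on each ray. The corresponding sound field is
\begin{equation}\label{field}
(p^A,v^A)(t,x)=\sum_{\kappa\in\I}A_\kappa(\eps t)\,\e^{\ii\phi_\kappa}\,(1,\ee_\kappa).
\end{equation}
It equals $(\psi_1,-\nabla\psi_0)$ at $t=0$. For integers $m\ge0$ we set $|A|_m^2=\sum|k|^{2m}|A_\kappa|^2$.

\begin{lemma}[Solvability and stability]\label{lem:amp}
Assume \eqref{adm}. Problem \eqref{amp} has a unique maximal solution on an interval $[0,T_*)$, $0<T_*\le\infty$, that is smooth in $\theta$ with respect to every norm $|\cdot|_m$.
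\begin{itemize}
\item[(i)] If $\re\Lambda_\kappa\ge\nu|k|^2$ with $\nu>0$, then $T_*=\infty$ and $|A|_m+|\dot A|_m+|\ddot A|_m\le C_m\e^{-\nu\theta/4}$ for all $m$.
\item[(ii)] Let $T<T_*$, and let $A'$ be a solution on $[0,T]$ with the same data and other coefficients $\Lambda'_\kappa$ satisfying \eqref{adm}. Then
\[
\sup_{[0,T]}|A'-A|_0\le C\int_0^T|(\Lambda'-\Lambda)A|_0\dd\theta,
\]
where $C$ depends only on $\beta$ and $\int_0^T|A|_2\dd\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying \eqref{amp} by $\omega^{2m}\overline{A_\kappa}$ and symmetrizing gives
\[
\frac{\mathrm d}{\mathrm d\theta}|A|_m^2+\sum_\kappa\re\Lambda_\kappa\,\omega^{2m}|A_\kappa|^2
=\re\frac{\ii\beta}3\sum_{\kappa_1+\kappa_2+\kappa_3=0}\big(\omega_1^{2m+1}+\omega_2^{2m+1}+\omega_3^{2m+1}\big)A_{\kappa_1}A_{\kappa_2}A_{\kappa_3}.
\]
The bracket vanishes for $m=0$. In general it is $O(|\omega_1||\omega_2|^m|\omega_3|^m)$ when $|\omega_1|\le|\omega_2|\le|\omega_3|$. The three modes lie on one ray. On each ray, $\sum|A_\kappa|\lesssim|A|_1$ and $\sum|\omega A_\kappa|\lesssim|A|_2$, with absolute constants. By Young's convolution inequality, the right-hand side is therefore at most
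\[
C_m\min\big\{|A|_2|A|_m^2,\ |A|_1|A|_m|A|_{m+1}\big\}.
\]
The first bound also holds for the truncations of \eqref{amp} to $|k|\le n$. It yields a smooth local solution, which continues as long as $|A|_2$ stays bounded.

In case (i), the identity for $m=0$ gives $\nu\int_0^{T_*}|A|_1^2\le|A(0)|_0^2$, and the second bound gives
\[
\frac{\mathrm d}{\mathrm d\theta}|A|_m^2+\frac\nu2|A|_m^2\lesssim|A|_1^2|A|_m^2 .
\]
Gr\"onwall's inequality proves the estimate for $A$. Those for $\dot A$ and $\ddot A$ follow from the equation.

For (ii), test the equation for $U=A'-A$ with $\overline U$. The term cubic in $U$ vanishes as above. After symmetrization, the mixed term is a multiple of $\sum\omega_3U_{\kappa_1}U_{\kappa_2}A_{\kappa_3}$. Since $\re\Lambda'_\kappa\ge0$, we find
\[
\frac{\mathrm d}{\mathrm d\theta}|U|_0^2\le C\beta|A|_2|U|_0^2+|(\Lambda'-\Lambda)A|_0|U|_0 .
\]
This proves (ii) and uniqueness.
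\end{proof}

\subsection{Well-posedness on the nonlinear time scale}
\begin{proposition}\label{prop:W}
Let $\K,\N$ be completely monotone and $d\ge0$. Let $A$ solve \eqref{amp} with $\Lambda_\kappa=\Lambda(-\ii\omega)$, where $\Lambda$ is the law \eqref{law}, and let $T<T_*$. For small $\eps$, equation \eqref{W} with data $(\psi_0,\psi_1)$ has a unique solution
\[
\psi\in L^\infty(0,T/\eps;H^4(\T^3))\cap W^{1,\infty}(0,T/\eps;H^3(\T^3))\cap H^2(0,T/\eps;H^2(\T^3)).
\]
It satisfies
\[
\sup_{0\le t\le T/\eps}\|(\psi_t,-\nabla\psi)-(p^A,v^A)\|_{H^3(\T^3)}\lesssim\eta_\eps .
\]
\end{proposition}

\begin{proof}
\emph{Approximate solution.} With $(k,\omega)=\kappa'+\kappa''$ in the second sum, let
\[
\psi^{\rm a}=\sum_{\kappa}\frac\ii\omega A_\kappa(\eps t)\e^{\ii\phi_\kappa}
+\eps\beta\sum_{\ee_{\kappa'}\ne\ee_{\kappa''}}\frac{\ii\omega}{\omega^2-|k|^2}\,(A_{\kappa'}A_{\kappa''})(\eps t)\,\e^{\ii\phi_{\kappa'+\kappa''}} .
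\]
By (R2), both sums converge with all their derivatives, uniformly for $t\le T/\eps$. Insert $\psi^{\rm a}$ into \eqref{W} and apply \eqref{K4} to the leading parts of the convolutions. At order $\eps$, the modes in $\I$ cancel by \eqref{amp}. The other quadratic terms are cancelled by the second sum, except those with $\kappa'+\kappa''=0$, whose coefficient is zero. What is left consists of the last two terms of \eqref{K4} multiplied by $\eps$, of terms of size $O(\eps^2)$, and of convolutions of such terms with $\K$ or $\N$. Thus the residual $f$ satisfies
\[
\|f\|_{L^\infty(0,T/\eps;H^3)}\lesssim\eps,\qquad\|f\|_{L^1(0,T/\eps;H^3)}\lesssim\eta_\eps .
\]
The difference $z=\psi-\psi^{\rm a}$ has smooth data of size $O(\eps)$ and must solve
\begin{equation}\label{zeq}
(1-2\eps\beta\psi_t)z_{tt}-\Delta z-\eps\K*\Delta z_t+\eps dz_t+\eps\N*z_{tt}=2\eps\beta\psi^{\rm a}_{tt}z_t-f .
\end{equation}

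\emph{Energy estimates.} Project \eqref{zeq} onto the Fourier modes $|k|\le n$, and set
\[
X(t)^2=\sup_{[0,t]}\Big(\|z_t\|_{H^3}^2+\|\nabla z\|_{H^3}^2+\eps\sum_{|\alpha|\le3}\int_{\T^3}I[\partial^\alpha\nabla z_t]\dd x\Big).
\]
While $X\le1$ and $\eps$ is small, we have $1-2\eps\beta\psi_t\ge1/2$. The projected problem is then a Volterra system of the second kind for $z_{tt}$. It is locally solvable by contraction and can be continued as long as $X\le1$.

Test it with $z_t$ in $H^3$. We use \eqref{K1}, \eqref{K3} for $\N$, the bound $\|\psi_{tt}\|_{L^\infty}\lesssim1+\|z_{tt}\|_{H^2}$, and the commutator estimate
\[
\|\partial^\alpha(\psi_tz_{tt})-\psi_t\partial^\alpha z_{tt}\|_{L^2}\lesssim\|\psi_t\|_{H^3}\|z_{tt}\|_{H^2},\qquad|\alpha|\le3 .
\]
This gives
\[
X(t)^2\lesssim\eta_\eps^2+\eps\int_0^t\big(X^2+\|z_{tt}\|_{H^2}^2\big).
\]
Next test with $z_{tt}$ in $H^2$. The term with $\N$ is nonnegative by \eqref{K1}, and the term $2\eps\beta\psi_tz_{tt}$ can be absorbed. Using \eqref{K2}, we get
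\[
\int_0^t\|z_{tt}\|_{H^2}^2\lesssim\int_0^t\big(X^2+\eps^2\|\K*\nabla z_t\|_{H^3}^2+\|f\|_{H^2}^2\big)\lesssim\int_0^tX^2+X(t)^2+\eps\eta_\eps .
\]
For small $\eps$, the two estimates imply $X(t)^2\lesssim\eta_\eps^2+\eps\int_0^tX^2$. By Gr\"onwall's inequality, $X\lesssim\eta_\eps$. Hence $X$ stays below $1$ on $[0,T/\eps]$, uniformly in $n$.

\emph{Passing to the limit and uniqueness.} These bounds and the Aubin--Lions lemma allow us to let $n\to\infty$, which gives the solution and the estimate. If $\psi'$ is another solution, then $\psi-\psi'$ solves \eqref{zeq} with $\psi'$ in place of $\psi^{\rm a}$, with $f=0$ and zero data. Testing with its time derivative in $L^2$ shows that it vanishes, because $\psi_{tt},\psi'_{tt}\in L^1(0,T/\eps;L^\infty)$.
\end{proof}

\section{Vanishing Mach number limit}\label{sec:limit}
We now show that the Navier--Stokes system leads to the same amplitude equation. To a medium we associate the coefficients
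\begin{equation}\label{medlaw}
\Lambda_\kappa=\nu|k|^2+\lambda\,\ee_\kappa\cdot\F(-\ii\omega)\ee_\kappa .
\end{equation}
By Lemma~\ref{lem:ext}(i) and \eqref{CBF}, they satisfy \eqref{adm} and $\re\Lambda_\kappa\ge\nu|k|^2$. Thus \eqref{amp} has a global solution $A$.

\begin{theorem}\label{thm:NS}
Fix $\gamma>3/2$, a medium, and smooth mean-zero data $(\psi_0,\psi_1)$. Let $A$ solve \eqref{amp} with the coefficients \eqref{medlaw}. There are $C,\eps_0>0$ such that, for $\eps<\eps_0$, every finite-energy weak solution of \eqref{NS} with
$\E_0:=\E(\varrho_0,u_0\,|\,\psi_1,-\nabla\psi_0)\le1$ satisfies
\[
\esssup_{0<t<\infty}\ \E(\varrho,u\,|\,p^A,v^A)(t)\le C\big(\E_0+\eps^{1/3}\big).
\]
\end{theorem}

\begin{proof}
The field \eqref{field} violates the no-slip condition, so we must correct it. The estimate has to survive times of order $1/\eps$, and therefore the residual of the corrected field must be $o(\eps)$. We will make it $O(\eps h)$.

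\medskip\noindent\textbf{Corrected plane waves.}
Fix $\kappa\in\I$, and let $s=-\ii\omega$ and $\ee=\ee_\kappa$. Note that $s\ee+\ii k=0$ and $s+\ii k\cdot\ee=0$. In this step, constants may grow polynomially in $|k|$.

Take $\tilde W,\tilde q,J$ from Lemma~\ref{lem:ext}. Use Lemma~\ref{lem:div} to solve, in turn,
\[
\dv Z_1=\ii k\cdot\tilde W-m_1,\qquad\dv Z_2=s\tilde q-\ii k\cdot Z_1-m_2,
\]
where the constants $m_1,m_2$ give the right-hand sides mean zero on $Y$. The two lemmas yield
\begin{gather*}
m_1=\frac{s|\Ob|}{|Y|}=\eps\lambda|\Ob|s+O(\eps^2),\qquad\tn{Z_1}+\Big|\int_YZ_1\Big|\lesssim1,\qquad|m_2|\lesssim R^{-2},\\
\|\nabla Z_2\|_{L^2(Y)}+\|Z_2\|_{W^{1,\infty}(Y)}+R^{-1}\|Z_2\|_{L^2(Y)}\lesssim1 .
\end{gather*}
Define
\[
B_\kappa=\e^{\ii k\cdot x}\big(1-\ell\tilde q^\ell\big),\qquad
V_\kappa=\e^{\ii k\cdot x}\big(\ee-\tilde W^\ell+\ell Z_1^\ell+\ell^2Z_2^\ell\big).
\]
We do this for $\omega>0$ and take complex conjugates for $-\kappa$. The field $V_\kappa$ vanishes on $\partial\Oe$. By \eqref{scales}, Lemma~\ref{lem:avg} and $\dv\tilde W=0$,
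\begin{equation}\label{modebounds}
\begin{gathered}
\|(B_\kappa,\nabla B_\kappa,V_\kappa,\dv V_\kappa)\|_\infty+\|\nabla V_\kappa\|_2+\eps^{1/2}\|\nabla V_\kappa\|_\infty\lesssim1,\\
\|B_\kappa-\e^{\ii k\cdot x}\|_{H^1(\Oe)}+\|V_\kappa-\e^{\ii k\cdot x}\ee\|_2+\|\dv V_\kappa-\ii\omega\e^{\ii k\cdot x}\|_2\lesssim\eps^{1/2}.
\end{gathered}
\end{equation}
The choice of $Z_1$ and $Z_2$ gives
\begin{equation}\label{mode1}
sB_\kappa+\dv V_\kappa=\e^{\ii k\cdot x}\big(-m_1-\ell m_2+\ell^2\ii k\cdot Z_2^\ell\big)=-\eps\lambda|\Ob|s\,\e^{\ii k\cdot x}+O_{L^2}(\eps h),
\end{equation}
because $\ell R^{-2}\simeq\eps h$ and $\|Z_2^\ell\|_2\lesssim\eps^{1/2}R\simeq h$.

For the momentum equation, recall that $\eps\mu=\ell^2$. A direct computation gives
\begin{align*}
sV_\kappa+\nabla B_\kappa-\eps\mu\Delta V_\kappa
={}&\e^{\ii k\cdot x}\big(\eps\mu|k|^2\ee-J^\ell+\ell F_1^\ell+\ell^2F_2^\ell\big)\\
&-\ell^2\Delta\big(\e^{\ii k\cdot x}(\ell Z_1^\ell+\ell^2Z_2^\ell)\big),
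\end{align*}
where $F_1=sZ_1-\ii k\tilde q+2\ii(k\cdot\nabla)\tilde W$ and $F_2=sZ_2-|k|^2\tilde W$. We estimate the terms in $H^{-1}$ by Lemma~\ref{lem:avg}. Since $\|J\|_{L^2(Y)}\lesssim\eps^{1/2}$, we may replace $-J^\ell$ by $\lambda\eps\M(s)\ee$ at the cost of $O(\eps h)$. Since $\|F_1\|_{L^2(Y)}\lesssim1$ and $|\int_YF_1|\lesssim R$, the term with $F_1$ is $O(\ell h\eps^{1/2}+\ell\eps R)=O(\eps h)$. The term with $F_2$ is $O(\eps h)$ already in $L^2$, and the last term is $O(\eps^{3/2})$. Furthermore, \eqref{modebounds} gives $-\nabla\dv V_\kappa=|k|^2\e^{\ii k\cdot x}\ee+O_{H^{-1}}(\eps^{1/2})$. Altogether,
\begin{equation}\label{mode2}
sV_\kappa+\nabla B_\kappa-\eps LV_\kappa=\eps\,\e^{\ii k\cdot x}\big(\nu|k|^2\ee+\lambda\M(s)\ee\big)+O_{H^{-1}}(\eps h).
\end{equation}

\medskip\noindent\textbf{The approximate solution.}
We work with the rescaled enthalpy $b$, which determines a density by $r=(1+\eps(\gamma-1)b)^{1/(\gamma-1)}$. The residuals of a pair $(b,v)$ are
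\begin{align*}
f_1&=b_t+\dv v+\eps\big(v\cdot\nabla b+(\gamma-1)b\dv v\big),\\
f_2&=\Gamma-\eps Lv,\qquad\text{where }\Gamma=v_t+\nabla b+\eps v\cdot\nabla v .
\end{align*}
Let $\dec(t)=\e^{-\nu\eps t/4}$, and set
\[
(b,v)=\sum_{\kappa\in\I}A_\kappa(\eps t)\e^{-\ii\omega t}(B_\kappa,V_\kappa)+\eps\big(b^1,(I-\Xi^\ell)v^1\big).
\]
The real pair $(b^1,v^1)$ will be chosen smooth on $\T^3$, with all derivatives of size $O(\dec)$. Then $(b,v)$ is real and Lipschitz, and $v=0$ on $\partial\Oe$. The expression $\dv(\Xi^\ell v^1)$ contains no derivative of $\Xi$, because the columns of $\Xi$ are divergence free. Hence \eqref{modebounds} and Lemma~\ref{lem:amp}(i) give
\begin{equation}\label{appbounds}
\begin{gathered}
\|(b,b_t,\nabla b,v,v_t,\dv v)\|_\infty+\|\nabla v\|_2+\eps^{1/2}\|\nabla v\|_\infty\lesssim\dec,\\
\|b-p^A\|_{H^1(\Oe)}+\|v-v^A\|_2+\|\dv(v-v^A)\|_2+\|v_t+\nabla b\|_2\lesssim\eps^{1/2}\dec .
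\end{gathered}
\end{equation}

We may therefore replace $(b,v)$ by $(p^A,v^A)$ in the quadratic terms of $(f_1,f_2)$, with an error $O(\eps^{3/2}\dec)$ in $L^2\times H^{-1}$. For $f_2$ this uses the identity $v\cdot\nabla v=\dv(v\otimes v)-v\dv v$. Since $v^A$ is a gradient, \eqref{mode1} and \eqref{mode2} lead to
\begin{equation}\label{resid0}
(f_1,f_2)=\eps\big[(b^1_t+\dv v^1,\ v^1_t+\nabla b^1)+S\big]+O_{L^2\times H^{-1}}(\eps h\dec),
\end{equation}
where, still with $s=-\ii\omega$,
\begin{align*}
S={}&\sum_\kappa\Big[\dot A_\kappa(1,\ee_\kappa)+A_\kappa\big(-\lambda|\Ob|s,\ \nu|k|^2\ee_\kappa+\lambda\M(s)\ee_\kappa\big)\Big]\e^{\ii\phi_\kappa}\\
&+\big(v^A\cdot\nabla p^A+(\gamma-1)p^A\dv v^A,\ \tfrac12\nabla|v^A|^2\big).
\end{align*}

Write $S=\sum_\xi S_\xi(\eps t)\e^{\ii\phi_\xi}$, with $\xi=(k,\omega)$ ranging over $\I\cup(\I+\I)$. On the mode $\xi$, the acoustic operator in \eqref{resid0} acts as the skew-Hermitian matrix
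\[
\LL_\xi(b,v)=(-\ii\omega b+\ii k\cdot v,\ -\ii\omega v+\ii kb),
\]
whose eigenvalues are $-\ii\omega$ and $-\ii(\omega\pm|k|)$. We claim that $S_\xi$ is orthogonal to $\ker\LL_\xi$. The kernel is nontrivial in three cases.
\begin{itemize}
\item If $\xi=\kappa\in\I$, the kernel is spanned by $(1,\ee_\kappa)$. By (R1),
\[
(1,\ee_\kappa)\cdot S_\kappa=2\dot A_\kappa+\Lambda_\kappa A_\kappa+\sum_{\kappa'+\kappa''=\kappa}\ii\Big(\gamma\omega''+\frac\omega2\Big)A_{\kappa'}A_{\kappa''} .
\]
By symmetry we can replace $\omega''$ by $\omega/2$. The expression then vanishes by \eqref{amp}.
\item If $\omega=0$ and $k\neq0$, the kernel consists of the vectors $(0,v)$ with $k\cdot v=0$. The second component of $S_\xi$ is parallel to $k$.
\item If $\xi=0$, then $S_0=\big(\ii\gamma\sum_\kappa\omega|A_\kappa|^2,0\big)$, which vanishes because $|A_{-\kappa}|=|A_\kappa|$.
\end{itemize}
We can thus choose $(b^1,v^1)=-\sum_\xi\LL_\xi^+S_\xi(\eps t)\e^{\ii\phi_\xi}$, where $\LL_\xi^+$ is the pseudo-inverse. We have $\|\LL_\kappa^+\|\le1$ for $\kappa\in\I$, and $\|\LL^+_{\kappa'+\kappa''}\|\lesssim(|k'|+|k''|)^7$ by (R2). So the series converges and has the required bounds. The bracket in \eqref{resid0} now reduces to the slow time derivatives of the coefficients of $(b^1,v^1)$, which contribute $O(\eps\dec)$. Together with \eqref{appbounds}, this proves
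\begin{equation}\label{resid}
\|f_1\|_2+\|f_2\|_{H^{-1}}\lesssim\eps h\dec,\qquad\|f_1\|_\infty+\|\Gamma\|_\infty\lesssim\dec,\qquad\|\Gamma\|_3\lesssim\eps^{1/3}\dec .
\end{equation}

\medskip\noindent\textbf{Energy estimates.}
Let $w=u-v$ and $\E(t)=\E(\varrho,u\,|\,(r-1)/\eps,v)(t)$. Every finite-energy weak solution satisfies the relative energy inequality of \cite{FJN} for Lipschitz pairs $(r,v)$ with $\inf r>0$ and $v|_{\partial\Oe}=0$; see also \cite[Section 2.2]{HNO}. In our variables it states that, for a.e.\ $t$,
\begin{equation}\label{REI}
\begin{aligned}
\E(t)+\eps\int_0^t\D(w,w)\le\E(0)-\int_0^t\langle f_2,w\rangle
-\int_0^t\!\!\int_{\Oe}\Big(&(\varrho-1)\Gamma\cdot w+\eps\varrho\,(w\cdot\nabla v)\cdot w\\
&+\frac{\gamma-1}\eps H(\varrho\,|\,r)\dv v+\frac{\varrho-r}\eps f_1\Big).
\end{aligned}
\end{equation}
One obtains it by adding to \eqref{energy} the momentum equation tested with $-v$ and the continuity equation tested with $\frac12|v|^2-b/\eps$. The terms are then regrouped by means of $\mathrm dP(r)=\eps r\dd b$ and $\int_{\Oe}\dv(P(r)v)=0$.

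Since $\E_0\le1$, relations \eqref{equiv}--\eqref{energy} imply, for a.e.\ $t$,
\[
\|\varrho-1\|_{L^2(\Oe\setminus\Sb)}\lesssim\eps,\qquad\|\varrho-1\|_{L^{6/5}(\Sb)}\lesssim\eps^{5/3},\qquad\|\varrho\|_{L^{3/2}(\Sb)}\lesssim\eps^{4/3}.
\]
We combine these with \eqref{appbounds}, \eqref{resid} and Lemma~\ref{lem:avg}. The terms that are linear in $w$ obey
\[
|\langle f_2,w\rangle|+\int_{\Oe}|\varrho-1||\Gamma||w|\lesssim\big(\eps h\dec+\eps\|\Gamma\|_3+\eps^{5/3}\|\Gamma\|_\infty\big)\|\nabla w\|_2\lesssim\eps h\dec\|\nabla w\|_2 .
\]
For the convective term,
\begin{align*}
\eps\int_{\Oe}\varrho|w|^2|\nabla v|
&\lesssim\eps\|\nabla v\|_2\|w\|_{L^2(\Oe\setminus\Sb)}^{1/2}\|w\|_6^{3/2}+\eps\|\nabla v\|_\infty\|\varrho\|_{L^{3/2}(\Sb)}\|w\|_6^2\\
&\lesssim\eps\dec\,\E^{1/4}\|\nabla w\|_2^{3/2}+\eps^{11/6}\|\nabla w\|_2^2 .
\end{align*}
By \eqref{equiv}, the last two terms of \eqref{REI} are bounded by a multiple of
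\[
\eps\|\dv v\|_\infty\E+\|f_1\|_2\,\E^{1/2}+\eps\|f_1\|_\infty\E\lesssim\eps\dec\,(\E+h^2).
\]
Now $\D(w,w)\ge\mu\|\nabla w\|_2^2$. For small $\eps$, Young's inequality allows us to absorb all the terms containing $\nabla w$, and we arrive at
\[
\E(t)\le\E(0)+C\int_0^t\eps\dec\,(\E+h^2).
\]
Since $\int_0^\infty\eps\dec\dd t=4/\nu$, Gr\"onwall's inequality gives $\E(t)\lesssim\E(0)+h^2$ for a.e.\ $t>0$.

Finally, $((r-1)/\eps,v)$ differs from $(p^A,v^A)$ by $O(\eps^{1/2})$ in $L^2$, by \eqref{appbounds}. Applying \eqref{triangle} at times $0$ and $t$, and recalling that $h^2\simeq\eps^{1/3}$, completes the proof.
\end{proof}

We call an obstacle \emph{isotropic} if $\F(s)$ is a multiple of the identity. This holds, for example, if it has the symmetries of a cube. By Lemma~\ref{lem:ext}(i), we can then write $\lambda\F(s)=(d+s\hat\N(s))I$ with $d\ge0$ and $\N$ completely monotone.

\begin{corollary}\label{cor:ball}
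In the setting of Theorem~\ref{thm:NS}, let the obstacle be isotropic. Let $\psi$ solve \eqref{W} with these $d$ and $\N$ and with $\K=\nu\delta_0$. For every $T>0$ and all small $\eps$,
\[
\esssup_{0<t<T/\eps}\E(\varrho,u\,|\,\psi_t,-\nabla\psi)\le C_T\big(\E_0+\eps^{1/3}+\eta_\eps^2\big).
\]
For the unit ball, $\eta_\eps^2\lesssim\eps$, and the equation is
\[
\Big(1+\frac{2\pi}3\lambda\eps\Big)\psi_{tt}-\Delta\psi-\eps\nu\Delta\psi_t+6\pi\lambda\eps\big(\psi_t+\mathrm D_t^{3/2}\psi\big)=\eps\beta(\psi_t^2)_t,
\]
where $\mathrm D_t^{3/2}\psi=g_{1/2}*\psi_{tt}$ is the Caputo--Dzhrbashyan derivative.
\end{corollary}

\begin{proof}
The coefficients \eqref{medlaw} are the values of the law \eqref{law} at $s=-\ii\omega$. Combine Theorem~\ref{thm:NS}, Proposition~\ref{prop:W} and \eqref{triangle}. For the ball, use \eqref{stokes}.
\end{proof}

\section{Characterization of the attainable laws}\label{sec:char}
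Adding $cs$ to a law, with $c\in\R$, multiplies the solution of \eqref{amp} by $\e^{\ii c\omega\theta/2}$. In \eqref{field}, this only changes the speed of sound from $1$ to $1-\eps c/2$. We therefore compare laws up to such terms. A function $\Lambda$ on $\ii\R\setminus\{0\}$ is called \emph{attainable} if there are media $(\Ob_j,\lambda_j,\mu_j,\nu_j)$ and real numbers $c_j$ such that
\begin{equation}\label{attain}
\lambda_j\F_{\Ob_j}(s)-(\nu_js^2+c_js)I\to\Lambda(s)I\qquad\text{for all }s\in\ii\R\setminus\{0\}.
\end{equation}

\begin{remark}[On the definition]
Convergence of the coefficients is necessary for convergence of the waves. Suppose that solutions of \eqref{amp} converge in $|\cdot|_0$, uniformly on $[0,T]$, to another solution. Integrating \eqref{amp} over a short interval shows that the coefficients converge at every mode present in the data. Condition \eqref{attain} requires this at all frequencies, since the period $2\pi$ has no physical significance.
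\end{remark}

\subsection{The drag of clusters of balls}
\begin{lemma}[Density]\label{lem:dense}
For every complete Bernstein function $\Phi$, there are $\lambda_j>0$ and finite unions $\Ob_j$ of disjoint closed balls such that $\lambda_j\F_{\Ob_j}\to\Phi I$ locally uniformly in $\C_*$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of functions $\Phi$ with this property. It is closed under locally uniform limits and positive multiples. By \eqref{CBF}, complete Bernstein functions that are bounded at $s=1$ are locally uniformly bounded in $\C_*$. By Vitali's theorem and polarization, it therefore suffices to check convergence of $\lambda_j\,\ee\cdot\F_{\Ob_j}(s)\ee$ for $s>0$ and $|\ee|=1$.

We show that $\mathcal C$ is closed under addition and contains $s/(s+\sigma)$ for all $\sigma>0$. This is enough, because positive combinations of these functions approximate every function \eqref{CBF}. The terms $d$ and $k_0s$ arise as $\sigma\to0$ and $\sigma\to\infty$.

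\medskip\noindent\textbf{Distant obstacles.}
We claim that $\F_{\Ob\cup(\Ob'+z)}\to\F_\Ob+\F_{\Ob'}$ as $|z|\to\infty$. Volumes add, so it is enough to prove this for $\M$. Let $W$ and $W'$ be the flows for $\Ob$ and $\Ob'$, and put $W_z=W+W'(\cdot-z)$. For large $|z|$, the field $\tilde W+\tilde W'(\cdot-z)$ built from the truncations in Lemma~\ref{lem:ext}(ii) equals $\ee$ on the union. By the minimum property, this gives the upper bound.

Conversely, let $w\in\V$ equal $\ee$ on the union. Orthogonality gives $(w,W_z)_s=[W]_s^2+[W']_s^2$. Moreover, $[W_z]_s^2\to[W]_s^2+[W']_s^2$, since translates converge weakly to zero. The Cauchy--Schwarz inequality gives the lower bound.

Taking several distant copies of each obstacle produces all combinations with positive rational weights. Hence $\mathcal C$ is closed under addition.

\medskip\noindent\textbf{A cloud of small balls.}
The elementary block is a porous sphere in the sense of Debye and Bueche \cite{DB}. Fix $\sigma,\rho>0$. For large $n$, let
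\[
X_n=n^{-1}\Z^3\cap B_\rho,\qquad a=\frac\sigma{6\pi n^3},\qquad\Ob=\bigcup_{x\in X_n}\overline{B_a(x)} .
\]
Let $\varsigma_x$ be the uniform probability measure on $\partial B_a(x)$, and set
\[
\varphi=n^{-3}\sum_{x\in X_n}\varsigma_x\ee,\qquad w=\G_s*\varphi,\qquad w_\rho=\G_s*(1_{B_\rho}\ee).
\]
Then $w\in\V$, and $(w,w')_s=\langle\varphi,\overline{w'}\rangle$ for all $w'\in\V$. In particular, $w$ is orthogonal to $\V_0$, and
\begin{equation}\label{pairing}
(w,W)_s=n^{-3}\#X_n\to|B_\rho|\qquad\text{as }n\to\infty .
\end{equation}

Expanding \eqref{fund} shows that $\G_s$ differs from the Oseen tensor $\G_0=\frac1{8\pi}\big(\frac I{|y|}+\frac{y\otimes y}{|y|^3}\big)$ by a locally Lipschitz function. By Stokes' law, $\G_0*(\varsigma_x\ee)=\ee/(6\pi a)$ on $B_a(x)$. The contributions of the other balls to $w$ form a Riemann sum for $w_\rho(x)$, with $|\G_s|\lesssim|y|^{-1}$ and $|\nabla\G_s|\lesssim|y|^{-2}$. Thus, as $n\to\infty$ and uniformly in $x\in X_n$,
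\[
w=\sigma^{-1}\ee+w_\rho(x)+o(1),\qquad|\nabla w|=O(1)\qquad\text{on }B_a(x).
\]

Put $\zeta=\frac1\sigma+\frac2{3s}$. The field $w-\zeta W$ is orthogonal to $\V_0$, so it has the least norm among the fields in $\V$ with the same values on $\Ob$. By scaling, any divergence-free Lipschitz field $z$ on $B_a(x)$ has an extension in $\V$ that is supported in $\overline{B_{2a}(x)}$ and has squared norm at most $Ca(\|z\|_{L^\infty}+a\|\nabla z\|_{L^\infty})^2$. Here $C$ is absolute once $sa^2\le1$. Summing over $x$ gives
\[
\limsup_{n\to\infty}\,[w-\zeta W]_s^2\le C\sigma\int_{B_\rho}\Big|w_\rho-\frac2{3s}\ee\Big|^2\dd y .
\]
The right-hand side is $o(\rho^3)$ as $\rho\to\infty$. Indeed,
\[
w_\rho(\rho\,\cdot)=(s-\rho^{-2}\Delta)^{-1}\mathbb P(1_{B_1}\ee)\to s^{-1}\mathbb P(1_{B_1}\ee)\qquad\text{in }L^2(\R^3),
\]
and $\mathbb P(1_{B_1}\ee)=\frac23\ee$ on $B_1$.

Now $\zeta[W]_s^2=(w,W)_s-(w-\zeta W,W)_s$, and $|\Ob|\to0$ as $n\to\infty$. Together with \eqref{pairing}, this yields
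\[
\lim_{\rho\to\infty}\limsup_{n\to\infty}\Big|\frac{\ee\cdot\F_\Ob(s)\ee}{|B_\rho|}-\frac1\zeta\Big|=0,\qquad\frac1\zeta=\frac{\sigma s}{s+2\sigma/3}.
\]
The obstacles do not depend on $s$ or $\ee$. A diagonal choice over rational $s$ and finitely many $\ee$ shows that $s/(s+2\sigma/3)$ belongs to $\mathcal C$.
\end{proof}

\subsection{Which equations are limits of Navier--Stokes flows}
For $\sigma\in[0,\infty]$, define
\[
N(s,\sigma)=\frac{s(1-\sigma s)}{s+\sigma},\qquad N(s,\infty)=-s^2 .
\]
This function is continuous in $\sigma$, and $N(s,0)=N(\ii,\sigma)=1$. For $0<\sigma<\infty$,
\begin{equation}\label{Nid}
N(s,\sigma)=(1+\sigma^2)\frac s{s+\sigma}-\sigma s=\frac s\sigma-\frac{1+\sigma^2}\sigma\,\frac{s^2}{s+\sigma}.
\end{equation}

\begin{theorem}\label{thm:char}
For a function $\Lambda$ on $\ii\R\setminus\{0\}$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ is attainable.
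\item[(b)] There are $c\in\R$ and a finite measure $\pp\ge0$ on $[0,\infty]$ such that
\begin{equation}\label{rep}
\Lambda(s)=cs+\int_{[0,\infty]}N(s,\sigma)\,\pp(\mathrm d\sigma).
\end{equation}
\item[(c)] Up to a real multiple of $s$, the function $\Lambda$ is the law of an equation \eqref{W} with $d\ge0$ and completely monotone $\K$ and $\N$.
\end{itemize}
In this case, the obstacles in \eqref{attain} can be taken to be finite unions of balls.
\end{theorem}

\begin{proof}
Assume (a) and fix a unit vector $\ee$. By Lemma~\ref{lem:ext}(i), \eqref{CBF} and the first identity in \eqref{Nid}, the function
\[
\Lambda_j(s)=\lambda_j\,\ee\cdot\F_{\Ob_j}(s)\ee-\nu_js^2-c_js
\]
has the form \eqref{rep}, with some $c_j'$ and $\pp_j$. The numbers $\Lambda_j(\ii)=\ii c_j'+\pp_j([0,\infty])$ converge. Hence $c_j'$ converges, and a subsequence of $\pp_j$ converges weakly on the compact set $[0,\infty]$. This proves (b).

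Assume (b). We use the first identity in \eqref{Nid} for $\sigma\le1$ and the second for $\sigma>1$. This gives (c) with $d=\pp(\{0\})$ and
\[
\N=\int_{(0,1]}(1+\sigma^2)\e^{-\sigma t}\pp(\mathrm d\sigma),\qquad
\K=\pp(\{\infty\})\delta_0+\int_{(1,\infty)}\frac{1+\sigma^2}\sigma\e^{-\sigma t}\pp(\mathrm d\sigma).
\]

Assume (c), with $\K$ as in \eqref{CMdef}. We may suppose that $\Lambda$ is given by \eqref{law}. Let $\K_j$ be the kernel obtained by restricting $\mm$ to $(0,j]$ and replacing $k_0$ by $\nu_j=k_0+1/j$. Then $\hat\K_j\to\hat\K$ in $\C_*$. With $c_j=\mm((0,j])$,
\[
-s^2\hat\K_j+d+s\hat\N=\Phi_j-\nu_js^2-c_js,\qquad\Phi_j(s)=d+s\hat\N(s)+\int_{(0,j]}\frac{\sigma s}{s+\sigma}\mm(\mathrm d\sigma).
\]
Each $\Phi_j$ is a complete Bernstein function. By Lemma~\ref{lem:dense}, we can choose $\lambda_j$ and a union of balls $\Ob_j$ with $|\lambda_j\F_{\Ob_j}(\ii\omega)-\Phi_j(\ii\omega)I|\le1/j$ for $1/j\le|\omega|\le j$. Taking $\mu_j=3\nu_j/4$ gives (a).
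\end{proof}

The next result transfers this from the laws to the solutions. The target equation need not contain any viscous term.

\begin{theorem}\label{thm:all}
Let $\gamma>3/2$, $d\ge0$, and let $\K,\N$ be completely monotone. There are a sequence of media, whose obstacles are finite unions of balls, and real numbers $c_j$ with the following property.

Let $(\psi_0,\psi_1)$ be any smooth mean-zero data, and let $T$ and $\psi$ be as in Proposition~\ref{prop:W}. For each $j$ and $\eps$, let $(\varrho,u)$ be any finite-energy weak solution of \eqref{NS} in the $j$th medium, with $\E_0\to0$ as $\eps\searrow0$ for fixed $j$. Then, with $t'=t/(1-\eps c_j/2)$,
\[
\lim_{j\to\infty}\ \limsup_{\eps\searrow0}\ \esssup_{0<t<T/\eps}\E\big(\varrho(t'),u(t')\,\big|\,\psi_t(t),-\nabla\psi(t)\big)=0 .
\]
\end{theorem}

\begin{proof}
Choose the media and the numbers $c_j$ by Theorem~\ref{thm:char}, so that \eqref{attain} holds for the law \eqref{law}. Let $A$ be as in Proposition~\ref{prop:W}. Let $A^j$ be the global solution of \eqref{amp} with coefficients
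\[
\Lambda^j_\kappa=\nu_j|k|^2+\lambda_j\,\ee_\kappa\cdot\F_{\Ob_j}(-\ii\omega)\ee_\kappa+\ii c_j\omega .
\]
Then $\Lambda^j_\kappa\to\Lambda_\kappa$ for each $\kappa$. For $|\omega|\ge1$ we have $|N(\ii\omega,\sigma)|\le\omega^2$, so every function of the form \eqref{rep} satisfies $|\Lambda(\ii\omega)|\le2|\Lambda(\ii)|\omega^2$. Hence $|\Lambda^j_\kappa|\le C|k|^2$ uniformly in $j$. By Lemma~\ref{lem:amp}(ii) and dominated convergence,
\[
\sup_{[0,T]}|A^j-A|_0\to0 .
\]

The amplitudes that Theorem~\ref{thm:NS} assigns to the $j$th medium are $A^j_\kappa(\theta)\e^{\ii c_j\omega\theta/2}$. At time $t'$, their sound field equals
\[
\sum_\kappa A^j_\kappa(\eps t')\,\e^{\ii(k\cdot x-\omega t)}(1,\ee_\kappa).
\]
For fixed $j$, we have $\eps t'-\eps t\to0$ uniformly for $t\le T/\eps$. By Theorem~\ref{thm:NS}, Proposition~\ref{prop:W} and \eqref{triangle}, the upper limit in $\eps$ is therefore at most $C\sup_{[0,T]}|A^j-A|_0^2$, where $C$ depends only on $\gamma$. Letting $j\to\infty$ finishes the proof.
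\end{proof}

\begin{corollary}\label{cor:iff}
Let $\K=k_0\delta_0+\K_0$, where $k_0\in\R$ and $\K_0$ is a real locally integrable function on $[0,\infty)$ that tends to zero at infinity. Suppose that $\hat\K$ extends continuously to $\ii\R\setminus\{0\}$. Then the law $-s^2\hat\K(s)$ of the nonlocal Westervelt equation is attainable if and only if $\K$ is completely monotone.

The laws of MGT, fMGT~II and fMGT are attainable, and those of fMGT~I and fMGT~III are not. This holds for every $\tau>0$ and every $\alpha$ in Table~\ref{tab}. For every $\alpha\in(0,2)$, there is an attainable law with $\re\Lambda(\ii\omega)=|\omega|^\alpha$.
\end{corollary}

\begin{proof}
Sufficiency is part of Theorem~\ref{thm:char}. Conversely, suppose that \eqref{rep} holds for $\Lambda=-s^2\hat\K$. Both sides are holomorphic for $\re s>0$ and agree on an interval of the boundary, so they agree in that half-plane. Inverting the Laplace transform gives $k_0=\pp(\{\infty\})$ and
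\[
\K_0(t)=-c+\int_{[0,\infty)}\Big(\sigma\e^{-\sigma t}-\int_0^t\e^{-\sigma t'}\dd t'\Big)\pp(\mathrm d\sigma).
\]
Thus $-\K_0'(t)=\int_{[0,\infty)}(1+\sigma^2)\e^{-\sigma t}\pp(\mathrm d\sigma)$. Integrating from $t$ to $\infty$ shows that $\pp(\{0\})=0$ and that $\K$ has the form \eqref{CMdef}.

For MGT, fMGT~II and fMGT, the function $s\hat\K(s)$ is the reciprocal of $s^{-1}+\tau$, of $s^{-\alpha}+\tau^\alpha$, and of $s^{-1}+\tau^\alpha s^{\alpha-1}$, respectively. By the criterion following \eqref{CBF}, it is a complete Bernstein function, and it vanishes at $0$. So $\K$ is completely monotone.

For the remaining claims, note that \eqref{rep} implies
\[
\frac{\re\Lambda(\ii\omega)}{\omega^2}=\int_{[0,\infty]}\frac{1+\sigma^2}{\omega^2+\sigma^2}\,\pp(\mathrm d\sigma).
\]
For fMGT~I and fMGT~III, the left-hand side is $\re\hat\K(\ii\omega)$, which tends to zero as $\omega\to0$. This would force $\pp=0$ and $\Lambda=cs$, which is false. Finally, the power law is obtained by taking for $\pp$ a multiple of $\sigma^{\alpha-1}(1+\sigma^2)^{-1}\dd\sigma$.
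\end{proof}

\subsection{Power laws from fractal obstacles}
The obstacles above were designed for a given law. We close by showing that self-similarity alone produces a power law, up to constant factors. Let $1<D<3$, and define $\rr\in(1/8,1/2)$ by $8\rr^D=1$. Starting from the unit cube, replace each cube $n$ times by its eight corner cubes, scaled by $\rr$. Let $\Ob_n$ be the union of the closed balls inscribed in the resulting $8^n$ cubes. It approximates a Cantor dust of dimension $D$. It is isotropic, so Corollary~\ref{cor:ball} applies.

\begin{proposition}\label{prop:dust}
For $|\ee|=1$, with constants depending only on $D$,
\[
\re\,\ee\cdot\F_{\Ob_n}(\ii\omega)\ee\simeq\omega^{(D-1)/2}\qquad\text{for }1\le\omega\le\rr^{-2n}.
\]
\end{proposition}

\begin{proof}
Let $\alpha=(D-1)/2\in(0,1)$ and $M(s)=\ee\cdot\M(s)\ee$. The uniform probability measure $\varsigma$ on $\Ob_n$ gives mass $O(\rho^D)$ to every ball of radius $\rho$. Hence $G_s*\varsigma\lesssim s^{-\alpha}$ for all $s>0$. If $w\in\V$ equals $\ee$ on $\Ob_n$, then
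\[
1=\Big|\int w\cdot\ee\dd\varsigma\Big|^2\le[w]_s^2\int G_s*\varsigma\dd\varsigma .
\]
Thus $M(s)\ge c_0s^\alpha$ for all $s>0$, with $c_0>0$.

For $1\le s\le\rr^{-2n}$, choose $m\le n$ with $\rr^m\simeq s^{-1/2}$. The $8^m$ cubes of generation $m$ are separated by distances $\gtrsim\rr^m$. Around each of them, place a rescaled divergence-free cutoff of $\ee$, with disjoint supports. The minimum property gives $M(s)\lesssim8^m\rr^m\simeq s^\alpha$.

Now let $W$ be the flow for $s=\ii\omega$. Then $M(\ii\omega)=\|\nabla W\|_{L^2}^2+\ii\omega\|W\|_{L^2}^2$, and $|M(\ii\omega)|\le\sqrt2M(\omega)$ by \eqref{CBF}. So both $\|\nabla W\|_{L^2}^2$ and $\omega\|W\|_{L^2}^2$ are at most $C\omega^\alpha$. For $\delta>0$, the minimum property at $s=\delta\omega$ gives
\[
\|\nabla W\|_{L^2}^2\ge M(\delta\omega)-\delta\omega\|W\|_{L^2}^2\ge(c_0\delta^\alpha-C\delta)\,\omega^\alpha .
\]
The bracket is positive for small $\delta$. Since $\re\,\ee\cdot\F(\ii\omega)\ee=\|\nabla W\|_{L^2}^2$, the proof is complete.
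\end{proof}

\section*{Conclusion}
Nonlocal Westervelt equations, including those with fractional derivatives, are singular limits of the classical compressible Navier--Stokes equations. In the media considered here, the memory comes from the diffusion of vorticity around small obstacles. The kernels that these media can approximate are exactly the completely monotone ones. This gives a microscopic basis to the laws of MGT, fMGT~II and fMGT, and it rules out fMGT~I and fMGT~III for this mechanism.

The results have limits. The necessity statement concerns dilute periodic arrays of fixed rigid obstacles in a barotropic fluid, and other mechanisms, such as resonant inclusions, may lead to other kernels. Theorem~\ref{thm:all} is an iterated limit without a rate, and we do not claim that the rate in Theorem~\ref{thm:NS} is optimal. Heat conduction, mobile particles and random configurations are not treated.

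\end{document}
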